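\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\eval}{\textsc{Eval}}
\newcommand{\cut}{\textsc{Cut}}

\title{Count the Cuts:\\ Short Proofs for Cake Cutting With Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elkind, Segal-Halevi, and Suksompong showed that when the pieces of a cake must be kept a fixed distance apart, every agent can receive her maximin share, although no finite query algorithm can compute that share.
We give short proofs of both statements by counting.
The first holds because an agent who is left out must have seen $n$ other agents served.
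The second holds because, on a suitable family of valuations, an algorithm has countably many possible outputs while the share takes uncountably many values; no adversary is needed.
We also determine in which sense the impossibility applies to piecewise constant valuations, and replace the long analysis of explicitly given valuations by a rounding argument.
\end{abstract}

\section{Introduction}

Several bands want to book the only rehearsal room in town for the same day.
Each band has its own opinion about the good hours, and between two sessions the room stays closed for thirty minutes while equipment is changed.
If every band cares only about the same quarter of an hour, all but one will be disappointed.
What, then, can a fair schedule promise?

Elkind, Segal-Halevi, and Suksompong \cite{ESS} modeled this question as \emph{cake cutting with separation}.
Their answer is the \emph{maximin share} \cite{Budish}, the value that an agent secures by marking $n$ separated intervals and keeping the worst of them.
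Their main result has two halves.
All agents can receive their maximin shares simultaneously, and $O(n^2)$ queries suffice once the shares are known.
Yet the shares themselves can only be approximated: no finite query algorithm computes them exactly.
In this paper, we give simpler proofs of both halves.

\subsection{Our Results}

Table~\ref{table:summary} compares our arguments with the original ones, whose numbers refer to the arXiv version of \cite{ESS}.
We use no result of that paper.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{3.5cm}|p{5.4cm}|p{4.4cm}|}
\hline
Statement & Proof in \cite{ESS} & Proof here\\ \hline\hline
Fair allocation with $O(n^2)$ queries & Induction along the cake (Thm.~3.1, with Prop.~2.2) & Counting cuts (Thm.~\ref{thm:exist})\\ \hline
No finite algorithm for the share & Adversary for an auxiliary problem, then a reduction (Lem.~3.3, Thm.~3.2) & Counting outputs (Thm.~\ref{thm:imposs})\\ \hline
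Testing and approximating the share & Second induction (Thm.~3.5) & Special case of Thm.~\ref{thm:exist} (Cor.~\ref{cor:approx})\\ \hline
Exact share for explicit valuations & Inductively built sequence of linear programs (Thm.~3.10, App.~A) & Rounding an approximation (Thm.~\ref{thm:explicit})\\ \hline
Ordinal guarantee for a pie & Induction with cases (Thm.~4.1) & Special case of Thm.~\ref{thm:exist} (Cor.~\ref{cor:pie})\\ \hline
\end{tabular}
\caption{The results of \cite{ESS} that are reproved here.}
\label{table:summary}
\end{table}

For the existence theorem we keep the original protocol and change its analysis.
The original proof is already short, so the saving is modest: one pigeonhole argument takes the place of three inductions.
The larger savings are in the impossibility theorem and the theorem on explicit valuations, where the method is different.

One clause needs care.
The impossibility is asserted in \cite{ESS} even for piecewise constant valuations.
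We prove that an algorithm that always terminates must err on such a valuation, and that no bounded number of queries suffices for these valuations.
If the clause is instead read as ruling out algorithms that need to terminate \emph{only} on piecewise constant valuations, then it is false (Proposition~\ref{prop:promise}).

\subsection{Related Work}

The protocol of \cite{ESS} adapts that of Dubins and Spanier \cite{DS}.
Similar greedy rules appear in the work of Iyer and Huhns \cite{IH} and, for indivisible goods on trees, Bouveret et al.\ \cite{BCEIP}.
The argument closest to our count is the extension to forests in \cite{ESSgraph}, which recurses after allocating a piece that spoils at most one part of every other agent's partition.
Our count is a form of the textbook argument that greedily pierces a family of intervals.
See \cite{ABKK} for the related theory of rainbow independent sets, and \cite{BHS} for recent work on graphical cakes.

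Impossibility results in the Robertson--Webb model are usually proved with an adversary who builds the valuation as the queries arrive \cite{Stromquist,BNquery,ESS}.
Two exceptions are close to our approach.
Ch\`eze \cite{Cheze} fixes the valuations in advance and confines all answers to certain field extensions, which requires the algorithm to use only algebraic operations.
Br\^anzei and Nisan \cite[Lemma~1]{BNcomm} count the leaves of a protocol whose queries have finitely many possible answers.
We count leaves too, but allow real answers and arbitrary computation; we are not aware of an earlier use of our family of valuations.
For envy-freeness, Kurokawa, Lai, and Procaccia \cite{KLP} observed that piecewise simple valuations do not help bounded protocols but do help protocols whose length may depend on the number of pieces.
The same distinction arises here.

Recovering a rational number from a close approximation is a standard technique \cite{Papadimitriou}.
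Goldberg, Hollender, and Suksompong \cite[Theorem~6.1]{GHS} pass from approximate to exact solutions for envy-free division with piecewise constant valuations.

\section{Preliminaries}

We use the model of \cite{ESS}.
The cake is $[0,1]$, there are $n\ge2$ agents, and the separation parameter satisfies $0<s<\frac1{n-1}$.
Agent $i$ has an integrable density $f_i\ge0$ and values $[x,y]$ at $v_i(x,y)=\int_x^y f_i$, where $v_i(0,1)=1$.
We call a valuation \emph{strictly positive} or \emph{piecewise constant} if its density is.
A \emph{partition} is a list of intervals $[a_1,b_1],\dots,[a_n,b_n]$ in the cake with $a_j\le b_j$ and $b_j+s\le a_{j+1}$.
An \emph{allocation} assigns the intervals of a partition to distinct agents.

\begin{definition}
The \emph{maximin share} $\mms_i$ is the supremum of $\min_j v_i(a_j,b_j)$ over all partitions.
An allocation is \emph{MMS-fair} if every agent $i$ values her interval at least $\mms_i$.
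\end{definition}

The partitions form a nonempty compact subset of $\mathbb R^{2n}$ on which this minimum is continuous, so the supremum is attained by some \emph{maximin partition}.

In the Robertson--Webb model \cite{RW}, the query $\eval_i(x,y)$ returns $v_i(x,y)$.
The query $\cut_i(x,\alpha)$ returns the least $y\ge x$ with $v_i(x,y)=\alpha$, or ``none''.
An \emph{algorithm} is any rule that chooses the next query, or the output, from the answers received so far.

\section{Cake Cutting}

\subsection{Robertson--Webb Query Model}

It is convenient to describe the protocol as an auction.
Each agent $i$ has a \emph{target} $r_i\ge0$, and a knife starts at $0$.

\begin{quote}
\textbf{Auction.}
With the knife at $z\le1$, every agent $i$ who has not been served bids $\cut_i(z,r_i)$, if this point exists.
A lowest bid $y$ wins: its bidder is served the interval $[z,y]$, and the knife moves to $y+s$.
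Repeat until nobody bids or the knife leaves the cake.
\end{quote}

The served intervals are at least $s$ apart, each winner receives her target value, and at most $n+(n-1)+\dots+1$ queries are made.

\begin{theorem}\label{thm:exist}
The auction serves every agent $i$ with $r_i\le\mms_i$.
In particular, an MMS-fair allocation always exists, and $O(n^2)$ queries find one when the maximin shares are given.
\end{theorem}

\begin{proof}
Suppose that $i$ is never served.
Let $[a,b]$ be an interval of her maximin partition, and let $z$ be the last position of the knife with $z\le a$.
Since $v_i(z,b)\ge r_i$, her bid at $z$ exists and is at most $b$.
The winning bid $y$ therefore satisfies $y\le b$, and $y+s>a$ by the choice of $z$.
So each of the $n$ disjoint intervals $(a_j-s,b_j]$ contains a winning bid.
This requires $n$ winners other than $i$, a contradiction.
\end{proof}

We now show that the shares cannot be computed.
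The idea is to place the graphs of uncountably many valuations, all with different shares, on countably many lines.

\begin{theorem}\label{thm:imposs}
Let $n=2$ and $0<s<1$, and consider any algorithm for computing an agent's maximin share.
\begin{enumerate}
\item[(a)] On some strictly positive valuation, the algorithm errs or does not terminate.
\item[(b)] If it always terminates, it errs on a strictly positive piecewise constant valuation.
\item[(c)] If it returns the correct share on all strictly positive piecewise constant valuations, its number of queries on these valuations is unbounded.
\end{enumerate}
\end{theorem}

\begin{proof}
We describe a valuation by the function $G(x)=v(0,x)$.
Let $T$ be the set of $t$ for which $p_t=(1-s-t,\,t)$ lies in the square $(0,\frac12)^2$; it is a nonempty open interval.
For $t\in T$, choose a sequence of rational points that starts at $(0,0)$ and increases to $p_t$, and another that starts at $(\frac12,\frac12)$ and decreases to $p_t$, strictly in both coordinates.
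Join consecutive points by segments, add $p_t$, and join $(\frac12,\frac12)$ to $(1,1)$; see Figure~\ref{fig:polygon}.
The result is the graph of a continuous function $G_t$.
Its slopes are positive and, by telescoping, integrate to $G_t$, so it describes a strictly positive valuation.

\emph{The maximin share of $G_t$ is $t$.}
The intervals $[0,1-s-t]$ and $[1-t,1]$ are both worth $t$ and are exactly $s$ apart.
In any partition, either the first interval lies in the former or the second lies in the latter.

\emph{Only countably many outputs occur as $t$ varies.}
All the graphs lie in the union of the line $x+y=1-s$ and the lines with rational intercept and positive rational slope.
Every vertical or horizontal line meets this union in a countable set.
Hence, for fixed $x$, the values $G_t(x)$ form a countable set, and so do the values $G_t^{-1}(x)$.
The answer to a query is $G_t(y)-G_t(x)$, $G_t^{-1}(G_t(x)+\alpha)$, or ``none'', so each fixed query has countably many possible answers.
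The tree of runs of the algorithm thus branches countably at every node, and has only countably many finite runs.

Since $T$ is uncountable, some $t\in T$ is the output of none of these runs.
The algorithm does not return the share of $G_t$, which proves (a).

Finally, take any finitely many queries to this $G_t$.
Interpolate $G_t$ linearly at $0$, $1-s-t$, $1-t$, $1$, and all points of the cake that occur in the queries or their answers.
The resulting valuation is strictly positive and piecewise constant, gives the same answers, and still has share $t$.
If the run on $G_t$ makes finitely many queries, the algorithm therefore fails in the same way on a piecewise constant valuation.
Otherwise, arbitrarily long initial parts of the run occur on such valuations.
This proves (b) and (c).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=5]
\draw (0,0) rectangle (1,1);
\draw[dotted] (0,0.5) -- (0.5,0.5) -- (0.5,0);
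\draw[dashed] (0,0.6) -- (0.6,0);
\draw[thick] (0,0) -- (0.2,0.08) -- (0.27,0.19) -- (0.32,0.21) -- (0.34,0.243) -- (0.35,0.25) -- (0.372,0.265) -- (0.39,0.31) -- (0.45,0.34) -- (0.5,0.5) -- (1,1);
\fill (0.35,0.25) circle (0.012);
\node at (0.43,0.245) {\small $p_t$};
\node at (0.68,0.8) {\small $G_t$};
\node[below] at (0,0) {\small $0$};
\node[below] at (0.6,0) {\small $1-s$};
\node[below] at (1,0) {\small $1$};
\end{tikzpicture}
\caption{The graph of $G_t$. Its corners are rational and accumulate at $p_t$, which lies on the dashed line $x+y=1-s$. The height of $p_t$ is the maximin share.}
\label{fig:polygon}
\end{figure}

The same count covers algorithms that toss coins, since a toss is just another node with two children.
For such an algorithm there is one valuation on which no outcome of the tosses leads to the right answer.
Moreover, Theorem~\ref{thm:imposs} rules out a finite algorithm for an MMS-fair allocation: with two identical agents, the value of the worse piece would reveal the share.

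The next observation shows that (b) and (c) cannot be strengthened to an impossibility for algorithms that are promised a piecewise constant valuation.

\begin{proposition}\label{prop:promise}
For $n=2$, some algorithm terminates with the exact maximin share on every strictly positive piecewise constant valuation.
\end{proposition}

\begin{proof}
The function $h(x)=v(0,x)-v(x+s,1)$ on $[0,1-s]$ is continuous, strictly increasing, and piecewise linear, with $h(0)<0<h(1-s)$.
If $x^*$ is its zero, then the share is $v(0,x^*)$, as in the previous proof.
For $k=1,2,\dots$, evaluate $h$ at $2^k+1$ equally spaced points of $[0,1-s]$.
For every two neighboring samples, find where the line through them crosses zero, and evaluate $h$ there if that point lies in $[0,1-s]$.
Stop when a zero of $h$ is found.
For some $\delta>0$, the function $h$ is affine on $[x^*-\delta,x^*]$.
Once two neighboring samples lie in this interval, their line yields $x^*$.
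\end{proof}

The adversary of \cite{ESS} can keep this algorithm running forever.
Every finite part of that run is consistent with a piecewise constant valuation, but the whole run is not.

Approximation requires no further argument about the cake.

\begin{corollary}\label{cor:approx}
One can decide whether $\mms_i\ge r$ with $n$ queries.
For $0<\varepsilon\le\frac12$, one can find a number in $[\mms_i-\varepsilon,\mms_i]$ with $O(n\log(1/\varepsilon))$ queries, and an allocation worth at least $\mms_i-\varepsilon$ to each agent $i$ with $O(n^2\log(1/\varepsilon))$ queries.
\end{corollary}

\begin{proof}
Run the auction among $n$ copies of agent $i$ with target $r\ge0$, at a cost of one query per round.
If all copies are served, their intervals show that $\mms_i\ge r$.
The converse is Theorem~\ref{thm:exist}.
Bisection on $[0,1]$ with this test gives the approximations, which we then use as targets in one more auction.
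\end{proof}

\subsection{Explicit Piecewise Constant Valuations}

Suppose now that the input lists $s$ and, for each of the $n$ agents, breakpoints $0=q_0<\dots<q_d=1$ and the density $\gamma_\ell$ on each \emph{cell} $[q_{\ell-1},q_\ell]$.
All of these are rational numbers written in binary.
There is no need to find the cells in which a maximin partition has its endpoints: their existence already bounds the denominator of the share.

We use Legendre's theorem \cite[Theorem~184]{HW}: if a reduced fraction $u/w$ satisfies $|r-u/w|<1/(2w^2)$, then it is a convergent of the continued fraction of $r$.

\begin{theorem}\label{thm:explicit}
For explicitly given piecewise constant valuations, the maximin shares and an MMS-fair allocation can be computed in polynomial time.
\end{theorem}

\begin{proof}
Fix an agent $i$, and write $G(x)=v_i(0,x)=\gamma_\ell x+c_\ell$ on cell $\ell$.
Let $K$ be the product of the denominators of $s$ and of all $q_\ell,\gamma_\ell,c_\ell$.
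Put $\Gamma=\lceil\max_\ell\gamma_\ell\rceil$ and $D=(3K\Gamma)^{2n+1}$, a number of polynomial bit length.

Take a maximin partition, and for each of its endpoints fix a cell containing it.
Consider maximizing $r$ over all $(a_1,b_1,\dots,a_n,b_n,r)$ such that the endpoints lie in these cells and
\[
a_j\le b_j,\qquad b_j+s\le a_{j+1},\qquad 0\le r\le G(b_j)-G(a_j).
\]
This is a linear program over a polytope, so its optimum $\mms_i$ is attained at a vertex.
After multiplication by $K$, each constraint has integer data and at most three nonzero coefficients, each of absolute value at most $K\Gamma$.
Every subdeterminant of order $2n+1$ is then at most $D$ in absolute value.
By Cramer's rule, $\mms_i$ is a fraction with denominator at most $D$.

Use Corollary~\ref{cor:approx} to find a dyadic $r$ with $|r-\mms_i|<1/(2D^2)$.
Distinct fractions with denominators at most $D$ differ by at least $1/D^2$, so $\mms_i$ is the only such fraction this close to $r$.
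By Legendre's theorem it is among the convergents of $r$, which the Euclidean algorithm lists in polynomial time.
One more auction gives the allocation.

It remains to bound the numbers that arise in an auction.
With target $r>0$, a bid from position $z$ equals $(\gamma_\ell z+c_\ell+r-c_m)/\gamma_m$ for some cells $\ell,m$ of the bidder with $\gamma_m>0$; with target $0$, it equals $z$.
Each bid thus results from composing at most $n$ affine maps with coefficients of polynomial bit length, and so has polynomial bit length itself.
\end{proof}

\section{Pie Cutting}

A \emph{pie} is obtained by identifying the two ends of the cake, and here $s<1/n$.
Let $\mms_i^{n+1}$ be the supremum, over all choices of $n+1$ arcs at pairwise distance at least $s$, of the value of the worst arc to agent $i$.
We take it to be $0$ if no such arcs exist.
The following reduction to a cake is the one used for approximate shares in \cite[Theorem~4.11]{ESS}.

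\begin{corollary}\label{cor:pie}
Every pie has an allocation in which each agent $i$ receives value at least $\mms_i^{n+1}$.
Given these numbers, $O(n^2)$ queries find one.
\end{corollary}

\begin{proof}
The open arc $(1-s,1)$ meets at most one of any $n+1$ separated arcs, so $n$ of them lie in $[0,1-s]$.
Hence $\mms_i^{n+1}$ is at most agent $i$'s maximin share of the cake $[0,1-s]$.
Run the auction on this cake with targets $\mms_i^{n+1}$, ignoring bids beyond its end.
The proof of Theorem~\ref{thm:exist} uses neither the length nor the total value of the cake, so all agents are served.
The omitted arc separates the last piece from the first.
\end{proof}

\section{Conclusion and Future Work}

Both halves of the main result of \cite{ESS} follow from counting, first of winning bids and then of possible outputs.
We have not revisited the other results of that paper, which concern strict comparisons with the share, further questions about pies, envy-freeness, and equitability.
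Our arguments suggest two questions.

\begin{itemize}
\item Can counting outputs replace the adversary in other impossibility theorems, such as Stromquist's theorem on connected envy-free division \cite{Stromquist}?
\item Theorem~\ref{thm:imposs}(c) and Proposition~\ref{prop:promise} show that piecewise constant valuations need a finite but unbounded number of queries. Can this number be bounded in terms of the number of pieces alone?
\end{itemize}

\end{document}
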